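\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\ord}{ord}

\title[Algebraic values and factors of iterates]{Algebraic values of decaying functions and factors of iterates: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boxall, Jones and Schmidt bounded the number of algebraic points of degree at most $d$ and height at most $H$ on the graph of a bounded analytic function on the unit disk with exponential decay. We give a short proof of their theorem from the box principle, Liouville's inequality and the maximum principle, and lower the exponents of $d$ and $\log H$ from $9$ to $7$. We also give a shorter deduction, without $p$-adic B\"ottcher coordinates, of their bound for the number of irreducible factors of $P^{\circ n}(X)-P^{\circ n}(\alpha)$. All constants are effective.
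\end{abstract}

\maketitle

\section{Introduction}

We give a simple proof of the counting theorem of Boxall, Jones and Schmidt \cite{BJS}, and of its consequences in arithmetic dynamics. Throughout, the disk is $\{z\in\C:|z|<1\}$, and $\phi(z)=1/(1-|z|)$. Given a function $f$ on the disk, write $\A(d,H)$ for the set of algebraic $\alpha$ in the disk at which $f(\alpha)$ is a non-zero algebraic number and
\[
[\Q(\alpha,f(\alpha)):\Q]\le d,\qquad H(\alpha)\le H,\qquad H(f(\alpha))\le H.
\]

\begin{thm}\label{decay}
Let $a>0$ and $b>1$, and let $S$ be a subset of the disk with $(0,1)\subseteq S$. Let $f$ be analytic on the disk, with $|f|\le 1$ everywhere and $|f(z)|\le ab^{-\phi(z)}$ on $S$. Then for $d\ge 2$ and $H\ge e$ we have
\[
\#(\A(d,H)\cap S)\le c_{a,b}\,d^7(\log H)^5(\log dH)^2,
\]
and, for $0<r<1$,
\[
\#\{\alpha\in\A(d,H):|\alpha|\le r\}\le c_{a,b,r}\,d^4(\log H)^2(\log dH)^2.
\]
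Each constant can be computed effectively from its subscripts.
\end{thm}

Here $H(\cdot)$ is the absolute multiplicative height, and $h(\cdot)$ will be its logarithm. As $\log (dH)\le 3\log d\log H$, this contains both parts of \cite[Theorem 1.1]{BJS}, where the bounds have the shapes $d^9(\log d)^2(\log H)^9$ and $d^4(\log d)^2(\log H)^4$.

The subject goes back to Bombieri and Pila \cite{BP} and Pila \cite{Pila}. For a general transcendental function, Surroca \cite{Surroca} obtained a bound polynomial in $\log H$ along a sequence of heights, and showed that there need not be one at all heights. Under extra hypotheses, bounds at all heights were proved by Masser \cite{Masser}, Boxall and Jones \cite{BJ}, and Comte and Yomdin \cite{CY}, among others. For recent work on trajectories of vector fields see \cite{BHKS}.

We turn to the application. Let $K$ be a number field, let $P\in K[X]$ have degree $D\ge 2$, and denote by $P^{\circ n}$ its $n$-th iterate and by $\hat h_P$ its canonical height. For algebraic $\alpha$, let $S_{\alpha,n}$ be the set of roots of $P^{\circ n}(X)-P^{\circ n}(\alpha)$. When $\alpha\in K$, let $r_{\alpha,n}$ be the number of irreducible factors of this polynomial over $K$, counted with multiplicity.

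\begin{thm}\label{factors}
There is an effective $c>0$, depending only on $P$, such that
\[
r_{\alpha,n}\le c\,\frac{[K:\Q]}{\min\{1,\hat h_P(\alpha)\}^{1/2}}\,nD^{3n/4}
\]
for all non-preperiodic $\alpha\in K$ and all positive integers $n\ge 12D[K:\Q]h(\alpha)$.
\end{thm}

This implies \cite[Theorem 1.5]{BJS}. Some factor has degree at least $D^n/r_{\alpha,n}$, so for the same $n$ there is a $\beta\in S_{\alpha,n}$ with
\[
[\Q(\beta):\Q]\ge\frac{\min\{1,\hat h_P(\alpha)\}^{1/2}}{c\,[K:\Q]}\cdot\frac{D^{n/4}}{n},
\]
which implies \cite[Theorem 1.2]{BJS}. Theorem \ref{decay} enters the proof through the next result, in which an embedding $\overline{\Q}\subset\C$ is fixed.

\begin{thm}\label{large}
There are effective $R,c\ge 1$, depending only on $P$, such that the following holds for $n,d\ge 1$. If $\alpha$ is algebraic and $|\alpha|\ge R$, then $S_{\alpha,n}$ has $D^n$ elements, of which at most $cd^4(n+h(\alpha))^4$ have degree at most $d$ over $\Q$.
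\end{thm}

Taking $d$ to be the largest degree that occurs, or $d=D^{\delta n}$, gives Theorems 1.3 and 1.4 of \cite{BJS}. We do not discuss the variants in that paper for growing functions and for families of polynomials.

As in \cite{BJS}, we prove Theorem \ref{decay} by finding a polynomial $Q$ which vanishes at the points and counting the zeros of $Q(z,f(z))$. There, $Q$ is a product of many polynomials, one for each disk in a fine covering, and each is supplied by a proposition of Masser \cite{Masser}. Our construction ignores the points. One use of the box principle makes $Q(z,f(z))$ small on the whole region, and Liouville's inequality then forces it to vanish at every point being counted. So neither Masser's proposition nor a covering is needed, and dropping the covering is what improves the exponents. This device is Waldschmidt's universal auxiliary function \cite{W81}, \cite[Section 3.2]{Wsurvey}. Related constructions were used for point counting by Wilkie \cite{Wilkie} and Habegger \cite{Habegger}. To count zeros we keep the idea from \cite{BJ,BJS} of evaluating at a rational point where $f$ is negligible, but a Blaschke product takes the place of the change of variables and Jensen's inequality.

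In the dynamical part, the division into archimedean and non-archimedean places is from \cite{BJS}. So is the use of counting with the complex B\"ottcher map, which follows a strategy of Schmidt \cite{Schmidt}. The $p$-adic link between preimages and roots of unity is due to Ingram \cite{Ingram} and DeMarco \textit{et al.} \cite{DeMarco}. We need only an approximate form of it, which has a short inductive proof. Finally, we count factors by summing reciprocals of degrees, which replaces the extremal argument of \cite[Lemma 6.10]{BJS}.

Sections \ref{polynomial} and \ref{zeros} contain the whole proof of Theorem \ref{decay}. Theorem \ref{large} is proved in Section \ref{complex} and Theorem \ref{factors} in Section \ref{general}.

\section{A polynomial for bounded functions}\label{polynomial}

The length $L(Q)$ of a polynomial is the sum of the moduli of its coefficients. We use Liouville's inequality in the following form \cite[Proposition 3.14]{Wbook}. If $Q\in\Z[X,Y]$ has degree at most $T$ in each variable, $[\Q(\alpha,\beta):\Q]\le d$ and $Q(\alpha,\beta)\ne0$, then
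\begin{equation}\label{liouville}
|Q(\alpha,\beta)|\ge\bigl(L(Q)H(\alpha)^TH(\beta)^T\bigr)^{-d}.
\end{equation}

\begin{lemma}\label{box}
Let $f$ be analytic on the disk with $|f|\le1$. Let $d\ge2$, $H\ge e$ and $\rho\ge1$, and put $T=\lceil128\rho d^2\log H\rceil$. There is a non-zero $Q\in\Z[X,Y]$, of degree less than $T$ in each variable and length at most $H^{2T}$, such that $Q(\alpha,f(\alpha))=0$ for all $\alpha\in\A(d,H)$ with $\phi(\alpha)\le\rho$.
\end{lemma}

\begin{proof}
Put $B=H^T$ and $J=\lceil7\rho d\log B\rceil$. Then $B\ge T^2>3\rho$ and
\[
16dJ\le128\rho d^2\,T\log H\le T^2.
\]
If $Q$ has degree less than $T$ in each variable and coefficients of modulus at most $B$, then $L(Q)\le T^2B\le B^2$. By Cauchy's inequalities, the coefficients of
\[
Q(z,f(z))=\sum_{k\ge0}g_kz^k
\]
then satisfy $|g_k|\le B^2$.

More than $B^{T^2}$ of these $Q$ have integer coefficients in $[0,B]$. Cut $[-B^2,B^2]$ into at most $B^{8d}$ intervals of length at most $B^{-5d}$, and record for each such $Q$ which intervals contain the real and imaginary parts of $g_0,\dots,g_{J-1}$. There are at most $B^{16dJ}\le B^{T^2}$ possible records, so two polynomials have the same one. Let $Q$ be their difference. Its coefficients have modulus at most $B$, and $|g_k|\le2B^{-5d}$ for $k<J$.

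If $\phi(z)\le\rho$ then $\sum_k|z|^k\le\rho$ and $|z|^J\le e^{-J/\rho}\le B^{-7d}$, so
\[
|Q(z,f(z))|\le\rho\,(2B^{-5d}+B^{2-7d})\le3\rho B^{-5d}<B^{-4d}.
\]
By \eqref{liouville}, a non-zero value at a point of $\A(d,H)$ would have modulus at least $B^{-4d}$.
\end{proof}

\section{Counting for functions with decay}\label{zeros}

Both parts of Theorem \ref{decay} come from the following.

\begin{propn}\label{count}
Let $f,a,b,d,H$ be as in Theorem \ref{decay}, and let $\rho\ge1$. The number $N$ of $\alpha\in\A(d,H)$ with $\phi(\alpha)\le\rho$ satisfies
\[
N\le c\rho^3d^4(\log H)^2(\log\rho dH)^2,
\]
with $c$ effectively computable from $a$ and $b$.
\end{propn}

\begin{proof}
We may assume $a\ge1$. Take $T$ and $Q$ from Lemma \ref{box}. Since $f$ does not vanish on $\A(d,H)$, we can divide $Q$ by a power of $Y$ and assume that $Q(X,0)$ is not the zero polynomial. The function
\[
g(z)=H^{-2T}Q(z,f(z))
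\]
is bounded by $1$ on the disk and vanishes at our $N$ points, which are finite in number by Northcott's theorem. We compare a lower and an upper bound for one of its values.

Choose $C\ge1$ with $C\log b\ge3+\log(8aC)$, and put $M=\lceil CT\log(TH)\rceil$. Then $2MH^2\le4C(TH)^3$, so $\log(2a)+T\log(2MH^2)\le M\log b$. That is,
\[
(2MH^2)^{-T}\ge2ab^{-M}.
\]
As $Q(X,0)$ has degree less than $T\le M$, there is an integer $m\in[M,2M]$ such that $Q(x,0)\ne0$ at $x=1-1/m$. Then $|Q(x,0)|\ge m^{-T}$. Moreover $\phi(x)=m$ and $|Q(x,f(x))-Q(x,0)|\le H^{2T}|f(x)|$. Hence
\begin{equation}\label{lower}
|g(x)|\ge(2MH^2)^{-T}-ab^{-M}\ge b^{-M}.
\end{equation}

For each of our points $\alpha$ we have $|1-\bar\alpha x|\le\min\{1+x,1+|\alpha|\}$, and so
\[
1-\left|\frac{x-\alpha}{1-\bar\alpha x}\right|^2=\frac{(1-x^2)(1-|\alpha|^2)}{|1-\bar\alpha x|^2}\ge(1-x)(1-|\alpha|)\ge\frac1{2M\rho}.
\]
By the maximum principle, $g$ is still bounded by $1$ after division by the Blaschke product with these zeros. Therefore
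\begin{equation}\label{upper}
|g(x)|\le\prod_\alpha\left|\frac{x-\alpha}{1-\bar\alpha x}\right|\le\exp\left(-\frac N{4M\rho}\right).
\end{equation}
From \eqref{lower} and \eqref{upper} we get $N\le4\rho M^2\log b$. This gives the stated bound, since $M\le2CT\log(TH)$ and $T\le129\rho d^2\log H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
For the second bound take $\rho=1/(1-r)$. For the first, let $\alpha\in\A(d,H)\cap S$. Since $f(\alpha)\neq0$ we have $H^{-d}\le|f(\alpha)|\le ab^{-\phi(\alpha)}$. So we can take
\[
\rho=\max\left\{1,\frac{\log a+d\log H}{\log b}\right\}.\qedhere
\]
\end{proof}

\section{Dynamics at an archimedean place}\label{complex}

Write $P=a_0X^D+\dots+a_D$. From now on $c$ stands for positive constants, not always the same, which can be computed from $P$ alone. We need the standard properties of the canonical height \cite[Theorems 3.20 and 3.22]{Silverman}: on $\overline\Q$ we have
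\begin{equation}\label{canonical}
\hat h_P\circ P=D\hat h_P,\qquad|\hat h_P-h|\le c,
\end{equation}
and $\hat h_P$ is positive at non-preperiodic points.

We recall the classical construction of the B\"ottcher map (see \cite[Section 9]{Milnor}), so that the constants are visibly effective. Put
\[
q(w)=\frac{w^DP(1/w)}{a_0},\qquad F(w)=\frac1{P(1/w)}=\frac{w^D}{a_0q(w)}.
\]
Choose $0<s\le1$ such that $|q(w)-1|\le1/8$ and $|F(w)|\le|w|$ for $|w|<2s$. For such $w$ define, using the principal logarithm,
\[
\Phi(w)=w\exp\Bigl(-\sum_{k\ge0}D^{-k-1}\log q(F^{\circ k}(w))\Bigr).
\]
The series converges uniformly and its sum has modulus at most $1/7$. So $\Phi$ is analytic, and
\begin{equation}\label{bottcher}
|\Phi(w)-w|\le\tfrac12|w|,\qquad a_0\Phi(F(w))=\Phi(w)^D.
\end{equation}
By Rouch\'e's theorem, for $|u|<s/2$ the function $\Phi(w)-u$ has exactly one zero $w=\psi(u)$ in $|w|<s$, and it is simple. Thus $\psi$ is analytic and injective, and $|\psi(u)|\le2|u|$.

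\begin{proof}[Proof of Theorem \ref{large}]
Let $R=100/s$ and $u_0=\Phi(1/\alpha)$, so that $0<e^\pi|u_0|<s/2$. Suppose that $\zeta^{D^n}=1$, and let $w=\psi(\zeta u_0)$, which is not zero. By \eqref{bottcher}, $\Phi$ takes the same value at $F^{\circ n}(w)$ and $F^{\circ n}(1/\alpha)$. Both points have modulus less than $s$, and the common value has modulus at most $3/(2R)<s/2$. So the points are equal, that is, $1/w\in S_{\alpha,n}$. This gives $D^n$ distinct elements, and hence
\begin{equation}\label{roots}
S_{\alpha,n}=\{1/\psi(\zeta u_0):\zeta^{D^n}=1\}.
\end{equation}

On the disk, $z/(1-z)$ has real part greater than $-1/2$. So
\[
f(z)=\psi\left(u_0\exp\left(-\frac{2\pi z}{1-z}\right)\right)
\]
is analytic there and bounded by $1$. For $0<x<1$ we have $x/(1-x)=\phi(x)-1$, so Theorem \ref{decay} applies with $S=(0,1)$ and $a=b=e^{2\pi}$. The points
\[
z_j=\frac{ij}{D^n+ij}\in\Q(i),\qquad0\le j<D^n,
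\]
satisfy $|z_j|\le1/\sqrt2$, $H(z_j)\le2D^n$ and $f(z_j)=\psi(e^{-2\pi ij/D^n}u_0)$. By \eqref{roots}, the $f(z_j)$ are the reciprocals of the $\beta\in S_{\alpha,n}$. By \eqref{canonical}, these $\beta$ have $\hat h_P(\beta)=\hat h_P(\alpha)$ and so $h(1/\beta)\le h(\alpha)+c$.

Thus each $\beta$ of degree at most $d$ gives a different point $z_j\in\A(2d,H)$, where $\log H=c(n+h(\alpha))\ge1$. We may assume $d\le D^n$, as otherwise there is nothing to prove. Then $\log(2dH)\le c(n+h(\alpha))$, and the second bound in Theorem \ref{decay} finishes the proof.
\end{proof}

If $\alpha\in K$ and $S_{\alpha,n}$ has $D^n$ elements, then
\begin{equation}\label{reciprocals}
r_{\alpha,n}=\sum_{\beta\in S_{\alpha,n}}\frac1{[K(\beta):K]}=\sum_{\beta\in S_{\alpha,n}}\frac{[K:\Q]}{[K(\beta):\Q]},
\end{equation}
because the roots of each irreducible factor together contribute $1$.

\begin{cor}\label{arch}
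If $\alpha\in K$, $|\alpha|\ge R$ and $n\ge1$, then
\[
r_{\alpha,n}\le c[K:\Q](n+h(\alpha))D^{3n/4}.
\]
\end{cor}

\begin{proof}
Let $d_1\le\dots\le d_{D^n}$ be the degrees over $\Q$ of the elements of $S_{\alpha,n}$. Theorem \ref{large} gives $1/d_j\le c(n+h(\alpha))j^{-1/4}$. Now sum over $j$ and use \eqref{reciprocals}.
\end{proof}

\section{Bounds for general points}\label{general}

Let $v$ be a place of $K$ above a prime $p$. Fix an embedding $\overline\Q\subset\overline\Q_p$ inducing $v$, normalize by $|p|_v=1/p$, and put
\[
A_v=\frac{\max\{1,|a_0|_v,\dots,|a_D|_v\}}{|a_0|_v},\qquad R_v=A_v|D|_v^{-D}.
\]
The next lemma stands in for the $p$-adic B\"ottcher coordinate.

\begin{lemma}\label{near}
If $\alpha\in K$, $|\alpha|_v>A_v$ and $\zeta^{D^n}=1$, then some $\beta\in S_{\alpha,n}$ satisfies $|\beta-\zeta\alpha|_v^D\le A_v|\alpha|_v^{D-1}$.
\end{lemma}

\begin{proof}
We drop the subscript $v$ and use induction on $n$, the case $n=0$ being trivial. Note that $A\ge1$ and $A|a_0|\ge1$. We have $|P(\alpha)|=|a_0||\alpha|^D>A$, so by induction there is a $\gamma\in S_{P(\alpha),n-1}$ with
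\[
|\gamma-\zeta^DP(\alpha)|\le\bigl(A|P(\alpha)|^{D-1}\bigr)^{1/D}\le A|a_0||\alpha|^{D-1}.
\]
The last quantity also bounds $|P(\zeta\alpha)-\zeta^DP(\alpha)|$, since the leading terms cancel. So if $P(X)-\gamma=a_0\prod_{j=1}^D(X-\beta_j)$, then
\[
\prod_{j=1}^D|\zeta\alpha-\beta_j|=\frac{|P(\zeta\alpha)-\gamma|}{|a_0|}\le A|\alpha|^{D-1}.
\]
All the $\beta_j$ lie in $S_{\alpha,n}$, and we take one closest to $\zeta\alpha$.
\end{proof}

We also need a degree estimate, of the same kind as \cite[Corollary 6.7]{BJS}.

\begin{lemma}\label{cyclotomic}
If $\zeta\in\overline\Q_p$ is a root of unity whose order $t$ divides a power of $D$, then $[\Q_p(\zeta):\Q_p]\ge tp^{-2D}$.
\end{lemma}

\begin{proof}
Write $t=p^kt'$ with $p\nmid t'$, and let $m$ be the order of $p$ modulo $t'$. The degree is $\varphi(p^k)m$, where $\varphi$ is Euler's function \cite[II.7.12 and II.7.13]{Neukirch}. Put $y=p^{2\varphi(D)}$. Each prime $\ell\mid t'$ divides $y-1$, and $4\mid y-1$ if $\ell=2$. Under these conditions we have the elementary identity (lifting the exponent)
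\[
\ord_\ell(y^m-1)=\ord_\ell(y-1)+\ord_\ell m.
\]
As $t'$ divides $y^m-1$, it therefore divides $(y-1)m$. Hence $t\le2\varphi(p^k)ym\le p^{2D}\varphi(p^k)m$.
\end{proof}

\begin{propn}\label{nonarch}
If $\alpha\in K$ and $|\alpha|_v>R_v$, then $r_{\alpha,n}\le2[K:\Q]p^{2D}D^{n/2}$.
\end{propn}

\begin{proof}
Distinct $D^n$-th roots of unity are at distance at least $|D|_v$. Indeed, if $\zeta\ne1$ is such a root, then some power $\xi\ne1$ of $\zeta$ has $\xi^D=1$, and in the ring of algebraic integers $1-\zeta$ divides $1-\xi$, which divides $D$.

For each $D^n$-th root of unity $\zeta$, Lemma \ref{near} gives $\beta_\zeta\in S_{\alpha,n}$ with $|\beta_\zeta/\alpha-\zeta|_v<|D|_v$. So the $\beta_\zeta$ are distinct and make up $S_{\alpha,n}$. An automorphism of $\overline\Q_p$ over $\Q_p$ which fixes $\beta_\zeta/\alpha$ moves $\zeta$ by less than $|D|_v$, and so fixes it. Thus $\zeta\in\Q_p(\beta_\zeta/\alpha)$; this is Krasner's argument. If $\zeta$ has order $t$, then Lemma \ref{cyclotomic} gives $[K(\beta_\zeta):\Q]\ge tp^{-2D}$. There are at most $t$ roots of unity of order $t$, and $D^n$ has at most $2D^{n/2}$ divisors, so the result follows from \eqref{reciprocals}.
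\end{proof}

\begin{proof}[Proof of Theorem \ref{factors}]
Enlarge $R$ and $c$ so that Corollary \ref{arch} holds for each of the finitely many conjugates of $P$ over $\Q$, and put $R_v=R$ for archimedean $v$. If $x\in K$ has $|x|_v\le R_v$ at every place, then by the product formula
\[
h(x)\le c_0:=\log R+D\log D+h(1:a_0:\dots:a_D).
\]
Let $k\ge0$ be least such that $\alpha'=P^{\circ k}(\alpha)$ has $h(\alpha')>c_0$. It exists by \eqref{canonical}, and if $k\ge1$ then minimality gives $D^k\hat h_P(\alpha)=\hat h_P(\alpha')\le c$. In all cases, since $h(\alpha)\le n$,
\[
D^k\le\frac c{\min\{1,\hat h_P(\alpha)\}},\qquad h(\alpha')\le cn.
\]
So it is enough to show that
\begin{equation}\label{goal}
r_{\alpha,n}\le c[K:\Q]\,nD^{k/2}D^{3n/4}.
\end{equation}
If $k\ge n$ this follows from $r_{\alpha,n}\le D^n$, so suppose that $k<n$.

For $G$ irreducible over $K$, every root of $G(P^{\circ k}(X))$ has degree at least $\deg G$ over $K$, so this polynomial has at most $D^k$ irreducible factors. Applying this to the factors $G$ of $P^{\circ(n-k)}(X)-P^{\circ(n-k)}(\alpha')$ gives
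\[
r_{\alpha,n}\le D^kr_{\alpha',n-k}.
\]
By the choice of $k$, there is a place $v$ of $K$ with $|\alpha'|_v>R_v$. If $v$ is archimedean, then \eqref{goal} follows from Corollary \ref{arch}. If $v$ lies above $p$, then Proposition \ref{nonarch} gives
\[
r_{\alpha,n}\le2[K:\Q]p^{2D}D^{k/2}D^{n/2}.
\]
In this case $|P^{\circ k}(\alpha)|_v>1$, so either some coefficient of $P$ is not integral at $v$, or $|\alpha|_v>1$. The first alternative gives $p\le c$. The second gives $\log p\le[K:\Q]h(\alpha)\le n/(12D)$, and so $p^{2D}\le e^{n/6}\le D^{n/4}$. Either way \eqref{goal} holds.
\end{proof}

\end{document}
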